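\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cE}{\mathbf{E}}
\newcommand{\cA}{\mathbf{A}}
\newcommand{\cL}{\mathbf{L}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\LCA}{\mathbf{LCA}}
\newcommand{\Fre}{\mathbf{Fre}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title[A locally compact embedding theorem]{A Locally Compact Embedding Theorem for Quasi-Abelian Categories}
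\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every small quasi-abelian category embeds fully, with its kernels and cokernels, in the category of locally compact modules over a ring. The countable $\QQ$-linear ones also embed conservatively in nuclear Fr\'echet spaces. We deduce complete axiomatizations of the closure operator, for primitive formulas in Polish abelian groups and for all first-order formulas in Fr\'echet spaces. The main axiom is the open mapping theorem.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine the finitary laws obeyed by closures, subgroups and quotients in locally compact abelian groups and in Fr\'echet spaces. Our starting point is a theorem of Ghilardi and Marqu\`es \cite{GM}, who characterized the logical categories with closure operators that embed in a power of the category of topological spaces. They propose two further directions: special classes of spaces, such as the compact Hausdorff ones, and structures such as topological groups. Their construction gives no control over compactness, completeness or quotient topologies, and in general there is a real obstacle. A compact space with open diagonal is finite, so by Trakhtenbrot's theorem the first-order modal logic of compact Hausdorff spaces has no recursive axiomatization.

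We show that in the additive setting one can have local compactness, quotient topologies and fullness all at once. In this setting the closure operator is determined by the category, because the closure of the image of a continuous homomorphism is the kernel of its cokernel. The usual axioms for such kernels and cokernels are those of a \emph{quasi-abelian category} \cite{Sch,Rump}. They hold for locally compact abelian groups and for Banach and Fr\'echet spaces. They also hold in many categories that carry no topology, such as filtered modules, vector bundles on a smooth curve, and all torsion or torsion-free classes in abelian categories.

For abelian categories, the Freyd--Mitchell theorem \cite{Mit} says that the axioms describe exactly their motivating example, modules over a ring. Our main result, Theorem~\ref{thm:main}, is the corresponding statement for quasi-abelian categories.

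\begin{quote}
\emph{Up to equivalence, the small quasi-abelian categories are exactly the small full subcategories of the category of locally compact modules over some ring that are closed under finite sums, kernels and cokernels.}
\end{quote}

Thus the abstract closure operator of any quasi-abelian category is a topological closure, and a diagram lemma holds in all quasi-abelian categories as soon as it holds for locally compact abelian groups. Countable categories need only second countable groups. If they are $\QQ$-linear, nuclear Fr\'echet spaces can be used instead (Theorem~\ref{thm:countable}).

In the modal language of \cite{GM}, this gives two completeness theorems. For formulas built with $\land$, $\exists$ and $\Diamond$, the logic of Polish abelian groups is axiomatized over the algebraic axioms by S4, continuity, Hausdorff separation and an \emph{open mapping rule} (Theorem~\ref{thm:primitive}). With one further topological principle, that proper subspaces have empty interior, we axiomatize the full first-order modal logic of Fr\'echet spaces and continuous linear maps (Theorem~\ref{thm:fo}).

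The difficulty in the main theorem is that a morphism which is both monic and epic must become a dense injection, and in general not a bijection. This never happens among discrete groups or among compact groups. We obtain density by enlarging the discrete part of a functor, which destroys injectivity. We restore injectivity by enlarging its compact part, which destroys density. When the two steps are alternated infinitely often, both properties hold in the limit.

\para{Related work}
A quasi-abelian category embeds in its left heart as a torsion-free class, and in its right heart as a torsion class \cite{Sch,Rump,BVdB}. It also embeds in an abelian category by the Gabriel--Quillen theorem \cite[App.~A]{Buh}, and in a presheaf category by Barr's theorem \cite{Barr,Mak}. We use the last two results. None of them can give ours, since a conservative functor to an abelian category preserves both kernels and cokernels only if its domain is abelian. The use of injective sheaves and of the endomorphism ring of the embedding goes back to Freyd and Mitchell.

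Locally compact abelian groups were studied as a quasi-abelian category in \cite{HS}, and Fr\'echet spaces in \cite{Pro}. Braunling and Ren \cite{BR} show that a single dense injection of locally compact abelian groups is quasi-isomorphic to one from a discrete group to a compact group. Lemma~\ref{lem:pairing} is a simple functorial form of this. Building a locally compact object as a colimit of limits is familiar from the theory of Tate objects \cite{BGW}. On the logical side, the completeness theorems of \cite{Sgro,FZ,GM} concern arbitrary topologies, or classes of them that are definable in the language, and they do not provide locally compact or complete models. Our passage from primitive to arbitrary formulas extends the Baur--Monk argument \cite{Baur} to the closure operator.

\para{Overview of the paper}
In \S~\ref{sec:prelim} we recall quasi-abelian categories and Barr's theorem. The embedding theorem is proved in \S~\ref{sec:lc}. In \S~\ref{sec:countable} we derive from it models in second countable groups and in Fr\'echet spaces. In \S~\ref{sec:syntax} we build the syntactic quasi-abelian category of a modal theory and prove the two completeness theorems.

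\para{Notations}
Groups are abelian and topological groups are Hausdorff. Functors between additive categories are additive. Subfunctors and quotients of functors are taken pointwise. The composite of $f:X\to Y$ and $g:Y\to Z$ is written $gf$. A category is countable if it has countably many morphisms. Fr\'echet spaces are over a fixed field $\KK$, either $\mathbb R$ or $\mathbb C$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quasi-abelian categories}

The following material can be found in \cite[\S 1.1]{Sch}.

\begin{definition}
An additive category with kernels and cokernels is \emph{quasi-abelian} if every pullback of a cokernel is a cokernel and every pushout of a kernel is a kernel.
\end{definition}

The notion is self-dual. A \emph{short exact sequence} is a pair $(i,q)$ with $i=\ker q$ and $q=\coker i$. A \emph{bimorphism} is a morphism that is monic and epic. In a quasi-abelian category, the short exact sequences form an exact structure in the sense of Quillen, and every morphism factors as
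\begin{equation}\label{eq:fact}
f=kbq,\qquad q=\coker(\ker f),\quad k=\ker(\coker f),\quad b\text{ a bimorphism}.
\end{equation}
Such a category is regular, and its regular epimorphisms are the cokernels. The \emph{closure} of a monomorphism $m:S\to X$ is the subobject $\Diamond S=\ker(\coker m)$ of $X$.

\begin{example}
The category $\LCA$ of locally compact abelian groups is quasi-abelian \cite{HS}. So is the category $\LCA_R$ of locally compact modules over a ring $R$, where $R$ is discrete and acts by continuous maps. So is the category $\Fre$ of Fr\'echet spaces \cite{Pro}. In each case the monomorphisms are the injections, the epimorphisms are the maps with dense image, the kernels are the closed embeddings, and the cokernels are the open surjections. The subobject $\Diamond S$ is the topological closure of the image of $S$.
\end{example}

A functor is \emph{exact} if it preserves short exact sequences, \emph{strongly exact} if it preserves all kernels and cokernels, and \emph{conservative} if it reflects isomorphisms. A strongly exact functor preserves finite limits, finite colimits and closures.

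\begin{lemma}\label{lem:criterion}
Let $F$ be a functor from a quasi-abelian category to an additive category with kernels and cokernels.
\begin{enumerate}
\item $F$ is strongly exact if and only if it is exact and preserves bimorphisms.
\item Suppose that $F$ is strongly exact, that $F(X)\neq0$ for all $X\neq0$, and that $F(b)$ is non-invertible for every non-invertible bimorphism $b$. Then $F$ is conservative and faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The conditions are clearly necessary. Assume them and factor $f$ as in \eqref{eq:fact}. Since $F(kb)$ is monic, $\ker F(f)=\ker F(q)=F(\ker f)$. Cokernels are treated dually.

(2) If $F(f)$ is invertible, then $F$ kills the kernel and the cokernel of $f$. So $f$ is a bimorphism, and therefore invertible. If $F(f)=0$, then $F$ kills the codomain of $\coker(\ker f)$, so $f=0$.
\end{proof}

\subsection{Regular models}

Let $\cE$ be a small quasi-abelian category. We will often use the following consequence of the long exact homology sequence: in a short exact sequence of functors $\cE\to\Ab$, if two of the functors are exact, then so is the third.

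\begin{definition}
A \emph{regular model} of $\cE$ is an exact functor $\cE\to\Ab$ that preserves monomorphisms.
\end{definition}

A regular model preserves kernels, as in Lemma~\ref{lem:criterion}. Set-valued functors on $\cE$ that preserve finite products lift uniquely to $\Ab$, and so do their natural transformations. Hence the regular models are just the set-valued regular functors on $\cE$.

Let $\kappa$ be an infinite cardinal bounding the number of morphisms of $\cE$. A functor $\cE\to\Ab$ is \emph{small} if its values have cardinality at most $\kappa$. A subfunctor $M\subseteq N$ is \emph{pure} if, for every $f:X\to Y$, each element of $M(Y)$ with a preimage in $N(X)$ has one in $M(X)$. A pure subfunctor of an exact functor is exact. Any set of at most $\kappa$ elements of $N$ lies in a small pure subfunctor: close it under the group operations, the maps $N(f)$, and a choice of preimages.

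\begin{theorem}[Barr, Makkai]\label{thm:barr}
Let $h_M:M(X)\to M(Y)$ be a family of maps, natural in the small regular model $M$. There is a unique $f:X\to Y$ such that $h_M=M(f)$ for all $M$.
\end{theorem}

For families indexed by all regular models, this is Barr's embedding theorem \cite{Barr} in the form given by Makkai \cite{Mak}; see also \cite[Thm.~7.3]{LT}. A natural family on the small models extends to any regular model $N$ by putting $h_N(x)=h_M(x)$, where $M$ is a small pure subfunctor containing $x$. This is well defined and natural, because two small subfunctors, or the image of one, always lie in a small pure subfunctor.

\section{Locally compact models}\label{sec:lc}

The main result of the paper is the following.

\begin{theorem}\label{thm:main}
For a small additive category $\cE$ with kernels and cokernels, the following are equivalent:
\begin{enumerate}
\item $\cE$ is quasi-abelian.
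\item There is a conservative strongly exact functor $\cE\to\LCA$.
\item There is a full and faithful strongly exact functor $\cE\to\LCA_R$ for some ring $R$.
\end{enumerate}
In (3), one can arrange that every $R$-linear map between modules in the image is continuous.
\end{theorem}

The forgetful functor $\LCA_R\to\LCA$ is conservative and strongly exact, so (3) implies (2). A functor as in (2) preserves pullbacks and pushouts. It also preserves and reflects the property of being a cokernel, since $f$ is a cokernel exactly when the comparison map from $\coker(\ker f)$ is invertible. The same goes for kernels, so (2) implies (1). The rest of the section proves that (1) implies (3), for a fixed small quasi-abelian category $\cE$.

\subsection{Constructing locally compact models}

In \S~\ref{sec:countable} we will need a linear variant of the construction. We therefore work with a target category $\cL$ which is one of the following.
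\begin{enumerate}[label=(\alph*)]
\item $\cL=\LCA$, and $A^\vee$ is the Pontryagin dual of $A$.
\item $\cE$ is $\QQ$-linear, $\cL$ is the category of locally linearly compact vector spaces over the discrete field $\QQ$, and $A^\vee$ is the space of continuous linear forms. Here ``compact'' means linearly compact and ``subgroup'' means subspace. All functors $\cE\to\Ab$ are automatically $\QQ$-linear.
\end{enumerate}
Only case (a) is needed for Theorem~\ref{thm:main}. We use the following standard facts, which hold in both cases \cite[\S 24]{HR}, \cite[Ch.~II, \S 6]{Lef}.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Duality is a contravariant self-equivalence of $\cL$ with $A^{\vee\vee}\cong A$. It exchanges compact and discrete objects. It turns the inclusion of an open subgroup $A\subseteq B$ into an open surjection $B^\vee\to A^\vee$ with compact kernel $(B/A)^\vee$.
\item\label{D2} A morphism between compact objects has closed image and is open onto its image. Compact objects are closed under products and extensions. Inverse limits of short exact sequences of compact objects are exact.
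\end{enumerate}

\begin{definition}
A \emph{premodel} is a functor $U:\cE\to\cL$ with a subfunctor $K$, its \emph{compact part}, such that each $K(X)$ is compact and open in $U(X)$, and such that $K$ and $U/K$ are exact as functors to $\Ab$. It is a \emph{model} if $U(b)$ is injective with dense image for every bimorphism $b$. A \emph{morphism} of models is any natural transformation of functors $\cE\to\cL$.
\end{definition}

\begin{lemma}\label{lem:premodel}
Premodels are exact functors to $\cL$, and models are strongly exact.
\end{lemma}

\begin{proof}
Let $X\xrightarrow{i}Y\xrightarrow{q}Z$ be short exact. Its image under $U$ is an exact sequence of groups, because $K$ and $U/K$ are exact. By \ref{D2}, $U(q)$ maps $K(Y)$ openly onto $K(Z)$, so $U(q)$ is open. Likewise $U(i)$ maps $K(X)$ homeomorphically onto $K(Y)\cap\ker U(q)$, which is open in $\ker U(q)$. So $U(i)$ is a closed embedding. The second claim follows from Lemma~\ref{lem:criterion}.
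\end{proof}

We need three simple constructions.
\begin{itemize}
\item \emph{Duals.} If $(U,K)$ is a premodel of $\cE$, then $U^\vee$ is a premodel of $\cE^\op$. Its compact part is the annihilator $K^\perp\cong(U/K)^\vee$, with quotient $K^\vee$.
\item \emph{Quotients.} If $M\subseteq U$ is an exact subfunctor with $M\cap K=0$, then each $M(X)$ is discrete and closed. The quotient $U/M$ is a premodel with compact part $K$.
\item \emph{Restricted products.} Given a set of models $(U_i,K_i)$, let $F(X)$ consist of the families $(u_i)\in\prod_iU_i(X)$ with $u_i\in K_i(X)$ for almost all $i$. We topologize it so that the compact group $\prod_iK_i(X)$ is open. The quotient is $\bigoplus_iU_i/K_i$, so $F$ is a premodel. It is a model, because $\bigoplus_iU_i(X)$ is dense in $F(X)$.
\end{itemize}

The next two lemmas are the two steps described in the introduction.

\begin{lemma}\label{lem:plus}
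Every premodel $U$ is an open subfunctor of a premodel $U^+$ that has the same compact part and sends all epimorphisms to surjections.
\end{lemma}

\begin{proof}
Let $\mathbf G$ be the category of functors $\cE\to\Ab$ that send short exact sequences to left exact sequences. By the Gabriel--Quillen theorem for $\cE^\op$ \cite[App.~A]{Buh}, $\mathbf G$ is a localization of the category of all additive functors, and $X\mapsto\cE(X,-)$ is an exact functor $\cE^\op\to\mathbf G$. In particular $\mathbf G$ is a Grothendieck category, and its monomorphisms are the pointwise injections.

Forget the topology of $U$ and embed it in an injective object $U^+$ of $\mathbf G$. Since $U^+(X)=\mathbf G(\cE(X,-),U^+)$, the functor $U^+$ is exact. If $e:X\to Y$ is epic, then $\cE(Y,-)\to\cE(X,-)$ is monic, so $U^+(e)$ is surjective. Topologize $U^+(X)$ by declaring $U(X)$, with its topology, to be an open subgroup. The maps $U^+(f)$ are continuous because they are continuous on an open subgroup. The functor $U^+/K$ is exact because $U^+$ and $K$ are.
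\end{proof}

\begin{lemma}\label{lem:minus}
Let $(U,K)$ be a premodel and $M\subseteq U$ an exact subfunctor with $M\cap K=0$. There are a premodel $(U^-,K^-)$ containing $M$ and a continuous natural surjection $p:U^-\to U$ such that $p$ is the identity on $M$, $K^-=p^{-1}K$, and $U^-/M$ sends monomorphisms to injections.
\end{lemma}

\begin{proof}
Put $Q=U/M$. Apply Lemma~\ref{lem:plus} to the premodel $Q^\vee$ of $\cE^\op$, and let $Q'$ be the dual of $(Q^\vee)^+$. By \ref{D1} we get an open surjection $Q'\to Q$. Its kernel $C$ is compact and exact, being dual to $(Q^\vee)^+/Q^\vee$. If $m$ is monic in $\cE$, then $Q'(m)$ is dual to a surjection, so it is injective.

Let $U^-=U\times_QQ'$. The projection $p:U^-\to U$ is an open surjection with kernel $C$. Hence $K^-=p^{-1}K$ is open, and it is compact and exact as an extension of $K$ by $C$. Moreover $U^-/K^-\cong U/K$, so $U^-$ is a premodel. Finally, $x\mapsto(x,0)$ embeds $M$ in $U^-$ with quotient $Q'$.
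\end{proof}

\subsection{Completeness of the locally compact semantics}

\subsubsection{The Extension Lemma}

We show that every regular model is the kernel of a morphism between models.

\begin{lemma}\label{lem:extension}
Every regular model $M$ is a subfunctor of a model $(U,K)$ such that $M\cap K=0$ and $U/M$ is a model.
\end{lemma}

\begin{proof}
Let $A_0$ be $M$ with the discrete topology and with compact part $K_0=0$. Define recursively $B_n=A_n^+$ by Lemma~\ref{lem:plus} and $A_{n+1}=B_n^-$ by Lemma~\ref{lem:minus}:
\[
A_0\subseteq B_0\xleftarrow{\ p_0\ }A_1\subseteq B_1\xleftarrow{\ p_1\ }A_2\subseteq B_2\xleftarrow{\ p_2\ }\cdots
\]
The premodels $A_n$ and $B_n$ have the same compact part $K_n$, and $K_{n+1}=p_n^{-1}K_n$. They all contain $M$. Each $p_n$ is the identity on $M$, so $M\cap K_n=0$ by induction.

A \emph{thread} over $X$ is a sequence $(a_n)_{n\geq n_0}$ with $a_n\in A_n(X)$ and $p_n(a_{n+1})=a_n$. Let $U(X)$ be the group of threads, where two threads are identified when they eventually agree. This is functorial in $X$. Since the $p_n$ are surjective, every element of every $A_n(X)$ starts a thread.

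If one term of a thread lies in the compact part, then all its terms do, and the thread extends uniquely down to the index $0$. These threads form the compact group $K(X)=\varprojlim K_n(X)$, which we declare open in $U(X)$. The functor $K$ is exact by \ref{D2}. The functor $U/K$ is the colimit of the inclusions
\[
A_n/K_n\subseteq B_n/K_n\cong A_{n+1}/K_{n+1},
\]
so it is exact too. Thus $U$ is a premodel. The constant threads form a copy of $M$ with $M\cap K=0$.

Let $b:X\to Y$ be a bimorphism.

\emph{Injectivity.} Let $a=(a_n)\in U(X)$ and suppose that $U(b)a\in M(Y)$. For large $n$ we have $A_n(b)a_n\in M(Y)$. Since $A_n/M$ preserves monomorphisms, $a_n\in M(X)$. So $a$ is a constant thread. This shows that $(U/M)(b)$ is injective. As $M(b)$ is injective, so is $U(b)$.

\emph{Density.} Let $a=(a_n)\in U(Y)$ and let $O$ be a neighborhood of $0$ in $U(Y)$. Choose $n$ so large that $a_n$ is defined and that $O$ contains the kernel of $K(Y)\to K_n(Y)$. Since $B_n(b)$ and $p_n$ are surjective, there is $c_{n+1}\in A_{n+1}(X)$ with $B_n(b)p_n(c_{n+1})=a_n$. Let $c$ be a thread starting with $c_{n+1}$. The term of index $n+1$ of $a-U(b)c$ lies in $\ker p_n\subseteq K_{n+1}(Y)$. Hence $a-U(b)c$ belongs to $K(Y)$ and vanishes in $K_n(Y)$, so it lies in $O$. Therefore $U(b)$ has dense image, and so does $(U/M)(b)$.
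\end{proof}

For each regular model $M$ that we consider, we fix such a model and call it $U_M$.

\begin{lemma}\label{lem:pushout}
Let $U$ be a model and $g:M\to U$ a natural transformation from a regular model. There are a model $W_g$ and morphisms $j:U\to W_g$ and $\tilde g:U_M\to W_g$ such that $j$ is injective and $\tilde g|_M=jg$.
\end{lemma}

\begin{proof}
The subfunctor $\{(x,-gx):x\in M\}$ of the model $U_M\oplus U$ is isomorphic to $M$ and meets the compact part trivially. Let $W_g$ be the quotient premodel, with the two obvious maps. As a quotient of a model, it sends bimorphisms to maps with dense image. These maps are injective because of the exact sequence $0\to U\to W_g\to U_M/M\to0$.
\end{proof}

\subsubsection{The proof of the main result}

\begin{proposition}\label{prop:full}
There is a model $F$ with the following property. If $R$ is the endomorphism ring of $F$, then every $R$-linear map $F(X)\to F(Y)$, continuous or not, equals $F(f)$ for a unique $f:X\to Y$.
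\end{proposition}

\begin{proof}
Let $\mathcal M$ be a set of representatives of the small regular models up to isomorphism. Let $\mathcal S$ be a set of models such that:
\begin{itemize}
\item $U_M$ and $U_M/M$ are in $\mathcal S$ for all $M\in\mathcal M$;
\item $W_g$ is in $\mathcal S$ for all $g:M\to U$ with $M\in\mathcal M$ and $U\in\mathcal S$.
\end{itemize}
Such a set is obtained in $\omega$ steps. Let $F$ be the restricted product of $\mathcal S$, with inclusions $\iota_U$ and projections $\pi_U$. For each morphism $t:U\to U'$ between members of $\mathcal S$, the ring $R$ contains $\iota_{U'}t\pi_U$.

Let $h:F(X)\to F(Y)$ be $R$-linear, and put $h_U=\pi_Uh\iota_U$. Since $h$ commutes with $\iota_U\pi_U$, we have $\pi_Uh=h_U\pi_U$. So $h$ is determined by the maps $h_U$. Since $h$ commutes with $\iota_{U'}t\pi_U$, we have
\begin{equation}\label{eq:nat}
t\,h_U=h_{U'}\,t.
\end{equation}
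Applied to $U_M\to U_M/M$, this shows that $h_{U_M}$ restricts to a map $h_M:M(X)\to M(Y)$.

Let $g:M\to U$ with $M\in\mathcal M$ and $U\in\mathcal S$. Apply \eqref{eq:nat} to the morphisms of Lemma~\ref{lem:pushout}. On $M(X)$ we get
\[
jg\,h_M=\tilde g\,h_{U_M}=h_{W_g}\tilde g=h_{W_g}jg=j\,h_U\,g .
\]
As $j$ is injective,
\begin{equation}\label{eq:nat2}
g\,h_M=h_U\,g.
\end{equation}
Taking for $g$ a composite $M\to M'\subseteq U_{M'}$, we see that the family $(h_M)$ is natural. By Theorem~\ref{thm:barr}, there is a unique $f$ with $h_M=M(f)$ for all $M\in\mathcal M$.

Finally, let $U\in\mathcal S$ and $u\in U(X)$. Without its topology, $U$ is a regular model, and $u$ lies in a small pure subfunctor of it. So $u=g(x)$ for some $g:M\to U$ with $M\in\mathcal M$. By \eqref{eq:nat2}, $h_U(u)=g(M(f)x)=U(f)u$. Hence $h=F(f)$. The morphism $f$ is unique because $F(f)$ determines every $M(f)$.
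\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to see that (1) implies (3). Take $F$ and $R$ from Proposition~\ref{prop:full}, in case (a). The ring $R$ acts naturally and continuously on the groups $F(X)$, so $F$ is a functor to $\LCA_R$. It is strongly exact by Lemma~\ref{lem:premodel}. The proposition gives fullness, faithfulness and the continuity of all $R$-linear maps.
\end{proof}

\begin{remark}\label{rmk:bij}
If $F(b)$ is bijective, then its inverse is $R$-linear, so $b$ is invertible. Hence, in both cases (a) and (b), $F$ sends each non-invertible bimorphism to a dense injection that is not surjective.
\end{remark}

\begin{example}
Let $\cE$ be the category of finitely generated free abelian groups. A conservative strongly exact functor $\cE\to\LCA$ amounts to a locally compact group on which every prime acts by a dense injection that is not surjective. One example is the restricted product, relative to the subgroups $\mathbb Z_p$, of infinitely many copies of $\QQ_p$ for each prime $p$.
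\end{example}

\section{Polish and Fr\'echet models}\label{sec:countable}

\begin{theorem}\label{thm:countable}
Let $\cE$ be a countable quasi-abelian category.
\begin{enumerate}
\item There is a faithful, conservative, strongly exact functor $\cE\to\LCA$ whose values are second countable.
\item If $\cE$ is $\QQ$-linear, there is a faithful, conservative, strongly exact functor $\cE\to\Fre$ whose values are nuclear.
\end{enumerate}
\end{theorem}

Before the proof, we state the consequence for diagram chasing. A \emph{diagram lemma} asserts that all diagrams of a given finite shape satisfy a given Boolean combination of conditions of three kinds: equations between sums of composites, ``$k$ is a kernel of $f$'', and ``$q$ is a cokernel of $f$''.

\begin{corollary}
A diagram lemma holds in all quasi-abelian categories if and only if it holds for second countable locally compact abelian groups. It holds in all $\QQ$-linear quasi-abelian categories if and only if it holds for nuclear Fr\'echet spaces.
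\end{corollary}

\begin{proof}
The axioms of quasi-abelian categories are first-order. By the L\"owenheim--Skolem theorem, a counterexample can be found in a countable category. The functors of Theorem~\ref{thm:countable} preserve and reflect the three kinds of conditions, so they carry it to a counterexample. The converses are clear.
\end{proof}

\subsection{Second countable models}

We keep the two cases (a) and (b). Given a premodel $(U,K)$, write $D=U/K$ and $V=K^\vee$. These are discrete exact functors, on $\cE$ and on $\cE^\op$ respectively. For a bimorphism $b:X\to Y$, put
\[
L_b=\ker D(b)\subseteq D(X),\qquad N_b=\ker V(b)\subseteq V(Y).
\]
If $d\in L_b$ and $\tilde d\in U(X)$ lifts $d$, then $U(b)\tilde d\in K(Y)$. For $v\in N_b$ we define $\langle d,v\rangle=v(U(b)\tilde d)$, which does not depend on the lift. We denote by $\delta_b:L_b\to N_b^\vee$ the corresponding map.

\begin{lemma}\label{lem:pairing}
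The map $U(b)$ is injective with dense image if and only if $D(b)$ and $V(b)$ are surjective and the pairing of $L_b$ with $N_b$ is nondegenerate on both sides. In that case, $U(b)$ is surjective if and only if $\delta_b$ is.
\end{lemma}

\begin{proof}
If $U(b)$ has dense image, then $D(b)$ is surjective. If $U(b)$ is injective, then $K(b)$ is a closed embedding, so $V(b)$ is surjective. We may thus assume that $D(b)$ and $V(b)$ are surjective. Then $K(b)$ is injective with cokernel $N_b^\vee$, and $\delta_b$ is the connecting map of the snake lemma. So $U(b)$ and $\delta_b$ have the same kernel and the same cokernel as abstract groups.

Since $K(Y)$ is open and $D(b)$ is surjective, the image of $U(b)$ is dense exactly when its intersection with $K(Y)$ is dense in $K(Y)$. This intersection is the preimage of $\delta_b(L_b)$ under the open surjection $K(Y)\to N_b^\vee$. It is therefore dense exactly when no nonzero $v\in N_b$ annihilates $\delta_b(L_b)$.
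\end{proof}

Call a group \emph{large} if it is infinite in case (a), and infinite-dimensional in case (b).

\begin{lemma}\label{lem:LS}
A countable quasi-abelian category has a model $U$ such that all $D(X)$ and $V(X)$ are countable, $U(X)\neq0$ for $X\neq0$, and $L_b$ is large for every non-invertible bimorphism $b$.
\end{lemma}

\begin{proof}
Start from the model $F$ of Proposition~\ref{prop:full}, with its functors $D$ and $V$. If $b$ is a non-invertible bimorphism, then $\delta_b(L_b)$ is dense and not closed, by Remark~\ref{rmk:bij} and Lemma~\ref{lem:pairing}. So $L_b$ is large. By a closure argument in $\omega$ steps, there are countable pure subfunctors $D_0\subseteq D$ and $V_0\subseteq V$ such that:
\begin{itemize}
\item for $X\neq0$, one of $D_0(X)$ and $V_0(X)$ is nonzero;
\item $D_0\cap L_b$ is large for every non-invertible bimorphism $b$;
\item for every bimorphism $b$, each nonzero element of $D_0\cap L_b$ pairs nontrivially with an element of $V_0\cap N_b$, and conversely.
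\end{itemize}
By purity, $D_0$ and $V_0$ are exact, and $D_0(b)$ and $V_0(b)$ are surjective. Let $U$ be the preimage of $D_0$ in $F$, divided by the annihilator $V_0^\perp\subseteq K$. This is a premodel with compact part $V_0^\vee$ and discrete quotient $D_0$. Its pairings are restrictions of those of $F$, so it is a model by Lemma~\ref{lem:pairing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}(1)]
Take $U$ from Lemma~\ref{lem:LS}, in case (a). Each $U(X)$ has a compact metrizable open subgroup of countable index, so it is second countable. If $b$ is a non-invertible bimorphism, then $\delta_b$ injects a countably infinite group into a compact group. No compact group is countably infinite, so $\delta_b$ and $U(b)$ are not surjective. We conclude by Lemma~\ref{lem:criterion}.
\end{proof}

\subsection{Fr\'echet models}

We will keep the compact part of a model and complete its discrete part. Call a set $\mathcal T$ of linear maps \emph{pointwise finite} if $\{Tx:T\in\mathcal T\}$ is finite for every $x$.

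\begin{lemma}\label{lem:seminorms}
Let $H$ be a $\KK$-vector space of countable dimension. Let $\ell_0,\ell_1,\dots$ be linear forms on $H$, and let $\mathcal T_0,\mathcal T_1,\dots$ be pointwise finite sets of endomorphisms of $H$. There is a metrizable nuclear locally convex topology on $H$ for which every $\ell_j$ is continuous and every $\mathcal T_j$ is equicontinuous.
\end{lemma}

\begin{proof}
Let $e_1,e_2,\dots$ be a basis, with coordinate forms $e_i^*$. We may assume that the $e_i^*$ are among the $\ell_j$, and that $\mathcal T_0$ consists of the maps $x\mapsto2^ie_i^*(x)e_i$. Define seminorms by $\|x\|_0=0$ and
\[
\|x\|_{n+1}=\max\Bigl(\|x\|_n,\ |\ell_n(x)|,\ \max_{j\leq n}\,\sup_{T\in\mathcal T_j}\|Tx\|_n\Bigr).
\]
They are finite, increasing and separating, and they give the required continuity. For fixed $n$, the forms $a_i=2^i\|e_i\|_n\,e_i^*$ satisfy $|a_i(x)|\leq\|x\|_{n+1}$ and $\|x\|_n\leq\sum_i2^{-i}|a_i(x)|$. The existence of such estimates is a standard criterion for nuclearity \cite[\S 4.1]{Pie}.
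\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}(2)]
Take $U$ from Lemma~\ref{lem:LS}, in case (b). Choose linear splittings $U(X)=\Hom_\QQ(V(X),\QQ)\oplus D(X)$. For $f:X\to Y$ we then have
\begin{equation}\label{eq:matrix}
U(f)(\xi,x)=\bigl(\xi\circ V(f)+c_f(x,-),\ D(f)x\bigr),
\end{equation}
where $c_f:D(X)\times V(Y)\to\QQ$ is bilinear. For a bimorphism $b$, the pairing of $L_b$ with $N_b$ is the restriction of $c_b$. We extend $D(f)$ and $c_f$ to scalars in $\KK$ without changing notation.

\emph{Auxiliary maps.} For each short exact sequence $(i,q)$, choose linear maps $r$ and $s$ with
\begin{equation}\label{eq:split}
rD(i)=1,\qquad D(q)s=1,\qquad D(i)r+sD(q)=1.
\end{equation}
Let $b:X\to Y$ be a non-invertible bimorphism. Choose a section $s_b$ of $D(b)$, so that $e_b=1-s_bD(b)$ is a projection onto $L_b$. The spaces $L_b$ and $N_b$ have countably infinite dimension and are paired nondegenerately. By a lemma of Mackey \cite{Mac}, they have bases $(d_i)_{i\geq1}$ and $(v_i)_{i\geq1}$ that are dual to each other. (Apply the Gram--Schmidt process, taking the next vector alternately from the two spaces.) Put
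\[
S_{b,n}x=\sum_{i\leq n}c_b(e_bx,v_i)\,d_i .
\]
For each $x\in\KK\otimes D(X)$ we have $S_{b,n}x=e_bx$ for all large $n$, so $\{S_{b,n}:n\geq1\}$ is pointwise finite. Let $\sigma_b$ be a linear form with $\sigma_b(d_i)=1$ for all $i$.

\emph{The functor.} Let $H=\bigoplus_X\KK\otimes D(X)$, and extend all the maps above to $H$ by zero. Lemma~\ref{lem:seminorms} gives a topology on $H$ for which the maps $D(f)$, $r$, $s$, $s_b$ and the forms $c_f(-,v)$, $\sigma_b$ are continuous, and each set $\{S_{b,n}:n\geq1\}$ is equicontinuous. Let $\widehat D(X)$ be the completion of $\KK\otimes D(X)$, and put
\[
\widehat U(X)=\Hom_\QQ(V(X),\KK)\oplus\widehat D(X).
\]
The first summand carries the topology of pointwise convergence, so it is a countable power of $\KK$. Hence $\widehat U(X)$ is a nuclear Fr\'echet space. Formula \eqref{eq:matrix} defines continuous maps $\widehat U(f)$. The identities that express additivity and functoriality extend by continuity, so $\widehat U$ is a functor $\cE\to\Fre$.

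\emph{Exactness.} The identities \eqref{eq:split} extend to the completions, so $\widehat D$ is exact. The functor $\Hom_\QQ(V(-),\KK)$ is exact as well. So $\widehat U$ sends short exact sequences to algebraically exact sequences. These are short exact in $\Fre$ by the open mapping theorem.

Now let $b:X\to Y$ be a non-invertible bimorphism. By equicontinuity, $S_{b,n}x\to e_bx$ for every $x\in\widehat D(X)$. Suppose that $\widehat U(b)(\xi,x)=(\eta,0)$. Then $x=e_bx$. Also $\eta(v_i)=c_b(x,v_i)$, since $V(b)v_i=0$. Hence
\begin{equation}\label{eq:series}
x=\lim_n\sum_{i\leq n}\eta(v_i)\,d_i .
\end{equation}

\emph{Injectivity.} If $\eta=0$, then $x=0$ by \eqref{eq:series}. So $\xi\circ V(b)=0$, and $\xi=0$ because $V(b)$ is surjective.

\emph{Non-surjectivity.} Applying $\sigma_b$ to \eqref{eq:series} shows that $\sum_i\eta(v_i)$ converges. So $(\eta,0)$ is not in the image when $\eta(v_i)=1$ for all $i$.

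\emph{Density.} Let $\lambda$ be a continuous linear form that vanishes on the image of $\widehat U(b)$. On $\Hom_\QQ(V(Y),\KK)$, it is evaluation at some $v\in\KK\otimes V(Y)$. It vanishes on all $\widehat U(b)(\xi,0)$, so $v\in\KK\otimes N_b$. It vanishes on all $\widehat U(b)(0,d_i)$, so $v=0$. Thus $\lambda$ factors through $\widehat D(Y)$. The map $\widehat D(b)$ has the section $s_b$, so $\lambda=0$. By the Hahn--Banach theorem, the image is dense.

Since $\widehat U(X)\neq0$ for $X\neq0$, we conclude by Lemma~\ref{lem:criterion}.
\end{proof}

\begin{remark}\label{rmk:banach}
Fr\'echet spaces cannot be replaced by Banach spaces. The equation $fg-gf=1$ has no solution in bounded operators on a nonzero Banach space \cite{Wie}. So the abelian category of finitely presented modules over the rational Weyl algebra has no faithful functor to Banach spaces.
\end{remark}

\section{Syntactic quasi-abelian categories}\label{sec:syntax}

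We now translate these embeddings into completeness theorems for modal logic.

\subsection{The open mapping rule}

A \emph{signature} consists of countably many sorts and countably many unary function symbols between them. Each sort also carries the group operations. In a \emph{linear} signature, it carries multiplication by rational scalars too. A \emph{Polish structure} interprets the sorts by Polish abelian groups and the function symbols by continuous homomorphisms. A \emph{Fr\'echet structure}, for a linear signature, uses Fr\'echet spaces and continuous linear maps.

We use a first-order language with a closure operator, as in \cite{GM}. For each formula $\varphi$ in a context $x=(x_1,\dots,x_n)$ there is a predicate $\Diamond_x\varphi$. It is interpreted as the closure, in the product topology, of the set defined by $\varphi$. We omit the subscript when the context is clear. Closure does not commute with substitution, so $(\Diamond\varphi)(t(y))$ and $\Diamond_y(\varphi(t(y)))$ must be distinguished.

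A formula is \emph{primitive} if it is built from equations using only $\top$, $\land$, $\exists$ and $\Diamond$. Primitive formulas define subgroups in Polish structures, and $\KK$-linear subspaces in Fr\'echet structures. We write ``$\gamma$ is closed'' for the sequent $\Diamond\gamma\vdash\gamma$.

\begin{definition}\label{dfn:theory}
A \emph{primitive theory} is a set of sequents between primitive formulas that is closed under the rules of regular logic, with the $\Diamond\varphi$ treated as predicate symbols, and under the following axioms and rules.
\begin{enumerate}[leftmargin=4em]
\item[(G)] Each sort is an abelian group, each function symbol is additive, and each $\Diamond\varphi$ is a subgroup. In a linear signature, the same holds with $\QQ$-vector spaces and subspaces.
\item[(S4)] $\varphi\vdash\Diamond\varphi$ and $\Diamond\Diamond\varphi\vdash\Diamond\varphi$. From $\varphi\vdash\psi$ infer $\Diamond\varphi\vdash\Diamond\psi$.
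\item[(C)] $\Diamond_y(\varphi(t(y)))\vdash(\Diamond\varphi)(t(y))$ for every tuple of terms $t$.
\item[(T$_2$)] The formula $x=0$ is closed.
\item[(OM)] If $\gamma(x,y)$ and $\exists y\,\gamma(x,y)$ are closed and $\varphi(x)\vdash\exists y\,\gamma(x,y)$, infer
\[
\gamma(x,y)\land(\Diamond\varphi)(x)\ \vdash\ \Diamond_{x,y}\bigl(\gamma(x,y)\land\varphi(x)\bigr).
\]
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:sound}
The primitive sequents true in a Polish or a Fr\'echet structure form a primitive theory.
\end{proposition}

\begin{proof}
Only (OM) needs an argument. The projection from $\gamma$ onto $\exists y\,\gamma$ is a continuous surjective homomorphism between Polish groups, or between Fr\'echet spaces. By the open mapping theorem it is open. Inverse images under a continuous open map commute with closure.
\end{proof}

The converse holds in a strong form.

\begin{theorem}\label{thm:primitive}
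Every primitive theory is exactly the set of primitive sequents true in some locally compact Polish structure. In a linear signature, it is also exactly the set of primitive sequents true in some nuclear Fr\'echet structure.
\end{theorem}

\subsection{The syntactic category}

Fix a primitive theory $\TT$. It is in particular a regular theory in a countable language. Let $\cA$ be the effective completion of its regular syntactic category \cite[A3.3, D1.4]{Ele}. The sequents true in the generic model in $\cA$ are those of $\TT$.

By (G), every primitive formula is provably a subgroup. So every object of $\cA$ is a group and every morphism is a homomorphism. Thus $\cA$ is additive and Barr-exact, that is, abelian. It is $\QQ$-linear if the signature is linear. Its objects are the quotients $\alpha/\beta$ of formulas with $\beta\vdash\alpha$. Every morphism $\alpha/\beta\to\alpha'/\beta'$ is induced by a formula $\rho(x,x')$ such that
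\[
\rho\vdash\alpha(x)\land\alpha'(x'),\qquad\alpha(x)\vdash\exists x'\rho,\qquad\rho\land\beta(x)\vdash\beta'(x').
\]

Atomic formulas are closed by (S4), (C) and (T$_2$). Conjunctions of closed formulas are closed by (S4). Putting formulas in prenex form, we see that every primitive formula is equivalent to $\exists y\,\gamma$ with $\gamma$ closed. If $\alpha$ is $\exists y\,\gamma$, then $\alpha/\beta\cong\gamma/(\gamma\land\beta)$. So every object of $\cA$ has a presentation with a closed numerator.

\begin{lemma}\label{lem:radical}
If $\gamma$ and $\gamma'$ are closed, every morphism $\gamma/\beta\to\gamma'/\beta'$ sends $\Diamond\beta/\beta$ into $\Diamond\beta'/\beta'$.
\end{lemma}

\begin{proof}
Let the morphism be induced by $\rho$, and write $\rho$ as $\exists y\,\theta(x,x',y)$ with $\theta$ closed. The formula $\exists x'\exists y\,\theta$ is equivalent to $\gamma$, so it is closed. Using (OM), (S4) and (C) in turn,
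\[
\theta\land(\Diamond\beta)(x)\ \vdash\ \Diamond_{x,x',y}(\theta\land\beta(x))\ \vdash\ \Diamond_{x,x',y}(\beta'(x'))\ \vdash\ (\Diamond\beta')(x').\qedhere
\]
\end{proof}

For $X\cong\gamma/\beta$ with $\gamma$ closed, put $\tau X=\Diamond\beta/\beta$. By Lemma~\ref{lem:radical}, this subobject is independent of the presentation and functorial in $X$. We have $\tau(X/\tau X)=\Diamond\Diamond\beta/\Diamond\beta=0$. We also have $\tau\tau X=\tau X$, because $\Diamond\beta$ is closed. So $\tau$ is an idempotent radical, and it defines a torsion pair in $\cA$.

\begin{definition}
The \emph{syntactic category} $\cE_\TT$ is the full subcategory of $\cA$ on the objects $X$ with $\tau X=0$.
\end{definition}

The torsion-free class of a torsion pair is quasi-abelian \cite[Thm.~2]{Rump}, so $\cE_\TT$ is a countable quasi-abelian category. It is closed under subobjects and finite sums in $\cA$. Its cokernels are those of $\cA$ followed by $X\to X/\tau X$. In particular, finite limits and regular images are the same in $\cE_\TT$ as in $\cA$.

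\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
By (T$_2$), each context $X$ belongs to $\cE_\TT$. Hence so does each primitive formula $\varphi$, as a subobject of its context. The cokernel of $\varphi\to X$ in $\cE_\TT$ is $X/\Diamond\varphi$. So the closure of $\varphi$ in the quasi-abelian category $\cE_\TT$ is the formula $\Diamond\varphi$.

Let $U$ be either of the functors given by Theorem~\ref{thm:countable} for $\cE_\TT$. Interpret the sorts and function symbols by their images under $U$. The functor $U$ preserves finite limits and closures, and it sends regular epimorphisms to surjections. By induction, each primitive formula $\varphi$ defines the image of the injection $U(\varphi)\to U(X)$. Hence all sequents of $\TT$ are true.

Conversely, suppose that $\varphi\vdash\psi$ is true. Then $U(\varphi\land\psi)\to U(\varphi)$ is a continuous bijection. It is an isomorphism by the open mapping theorem. Since $U$ is conservative, $\varphi\vdash\psi$ belongs to $\TT$.
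\end{proof}

\subsection{The first-order logic of Fr\'echet spaces}

Fix a linear signature and allow all first-order formulas, with $\Diamond$ applicable to any of them. Let $\mathsf{Fr}$ be the set of the following sentences.
\begin{itemize}
\item For each instance of an axiom or rule of Definition~\ref{dfn:theory}, the sentence saying that the universal closures of the premises imply that of the conclusion. For (S4), we include the instances with arbitrary formulas.
\item For arbitrary $\varphi$ and $\psi$, the universal closures of $\lnot\Diamond\bot$ and $\Diamond(\varphi\lor\psi)\to\Diamond\varphi\lor\Diamond\psi$.
\item For primitive $\alpha,\beta_1,\dots,\beta_n$, the \emph{empty interior axiom}
\begin{equation}\label{ax:EI}\tag{EI}
\bigwedge_i\exists x\,(\alpha\land\lnot\beta_i)\ \to\ \forall x\,\Bigl(\alpha\to\Diamond\bigl(\alpha\land\textstyle\bigwedge_i\lnot\beta_i\bigr)\Bigr).
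\end{equation}
\end{itemize}

\begin{theorem}\label{thm:fo}
For a set of sentences $\Gamma$ and a sentence $\sigma$, the following are equivalent:
\begin{enumerate}
\item $\sigma$ follows from $\Gamma\cup\mathsf{Fr}$ in classical first-order logic, with the $\Diamond\varphi$ treated as predicate symbols.
\item $\sigma$ holds in every Fr\'echet structure that satisfies $\Gamma$.
\item $\sigma$ holds in every nuclear Fr\'echet structure that satisfies $\Gamma$.
\end{enumerate}
In particular, the first-order modal logic of Fr\'echet structures is compact.
\end{theorem}

\begin{proof}
We use twice that an affine space over an infinite field is not a finite union of proper affine subspaces.

For (1)$\Rightarrow$(2), by Proposition~\ref{prop:sound} only \eqref{ax:EI} needs to be checked. Under its premise there is a vector $w$ in $\alpha$ outside all the $\beta_i$. For $x$ in $\alpha$, the line $x+\KK w$ meets each $\beta_i$ at most once. So $x$ is a limit of points of $\alpha$ outside all the $\beta_i$. The implication (2)$\Rightarrow$(3) is trivial.

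Suppose that (1) fails. By G\"odel's theorem, there is a classical structure $N$ that satisfies $\Gamma\cup\mathsf{Fr}\cup\{\lnot\sigma\}$. The primitive sequents true in $N$ form a primitive theory. By Theorem~\ref{thm:primitive}, there is a nuclear Fr\'echet structure $N'$ in which exactly the same primitive sequents are true. Both structures satisfy $\mathsf{Fr}$.

We claim that every formula is equivalent, in both structures, to one and the same Boolean combination of primitive formulas. We argue by induction. Both $\exists$ and $\Diamond$ respect equivalence and commute with finite disjunctions. So it suffices to apply them to a formula $\chi=\alpha\land\bigwedge_i\lnot\beta_i$, where $\alpha$ and the $\beta_i$ are primitive and $\beta_i\vdash\alpha$.

\emph{The modality.} If $\alpha\vdash\beta_i$ is true for some $i$, then $\chi$ and $\Diamond\chi$ are equivalent to $\bot$. Otherwise $\Diamond\chi$ is equivalent to $\Diamond\alpha$, by \eqref{ax:EI} and (S4). The case distinction is the same in $N$ and in $N'$.

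\emph{The quantifier.} Let $I$ be the set of indices $i$ such that $\alpha(0,y)\vdash\beta_i(0,y)$ is true. It is the same in $N$ and in $N'$. Fix $x$ such that the fiber $\alpha(x,-)$ is nonempty. This fiber is a coset of $\alpha(0,-)$, and each $\beta_i(x,-)$ is either empty or a coset of $\beta_i(0,-)$. The sets $\beta_i(x,-)$ cover the fiber only if one of them equals it. Hence $\exists y\,\chi$ is equivalent to $\exists y\,\alpha\land\bigwedge_{i\in I}\lnot\exists y\,\beta_i$.

This proves the claim. It follows that $N$ and $N'$ satisfy the same sentences, so (3) fails.
\end{proof}

\begin{remark}
No set of axioms does the same for Banach spaces, because compactness fails for them. The sentences $\exists x\,(x\neq0\land f(x)=nx)$, for $n\in\mathbb N$, are finitely satisfiable in Banach spaces, but no bounded operator satisfies them all.
\end{remark}

\section{Conclusion}

We have shown that locally compact modules play for quasi-abelian categories the role that modules play for abelian categories. The proof alternates an enlargement of the discrete part of a functor with the dual enlargement of its compact part. In logical terms, the open mapping theorem accounts for everything that completeness or local compactness contributes to the primitive theory of closure in Polish abelian groups. The product independence and loop contraction principles of \cite{GM} do not have to be postulated in this setting.

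Several questions are left open. We have axiomatized the full first-order logic only for Fr\'echet spaces. For Polish or locally compact groups the axiom \eqref{ax:EI} fails, and open subgroups and finite indices will have to be taken into account. Remark~\ref{rmk:banach} shows that Banach spaces obey further laws, and it would be interesting to know which quasi-abelian categories embed in a power of their category. Finally, our construction relies on duality, so noncommutative groups and topological rings seem to require a different idea.

\begin{thebibliography}{99}\small

\bibitem{Barr} M.~Barr, \emph{Exact categories}, in: Exact Categories and Categories of Sheaves, Lecture Notes in Math. 236, Springer, 1971, 1--120.

\bibitem{Baur} W.~Baur, \emph{Elimination of quantifiers for modules}, Israel J. Math. 25 (1976), 64--70.

\bibitem{BVdB} A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. 3 (2003), 1--36.

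\bibitem{BGW} O.~Braunling, M.~Groechenig and J.~Wolfson, \emph{Tate objects in exact categories}, Mosc. Math. J. 16 (2016), 433--504.

\bibitem{BR} O.~Braunling and F.~Ren, \emph{Structure theorems for the heart of LCA}, arXiv:2512.03338, 2025.

\bibitem{Buh} T.~B\"uhler, \emph{Exact categories}, Expo. Math. 28 (2010), 1--69.

\bibitem{FZ} J.~Flum and M.~Ziegler, \emph{Topological Model Theory}, Lecture Notes in Math. 769, Springer, 1980.

\bibitem{GM} S.~Ghilardi and J.~Marqu\`es, \emph{A completeness theorem for topological doctrines}, arXiv preprint, July 2025.

\bibitem{HR} E.~Hewitt and K.~A. Ross, \emph{Abstract Harmonic Analysis I}, Springer, 1963.

\bibitem{HS} N.~Hoffmann and M.~Spitzweck, \emph{Homological algebra with locally compact abelian groups}, Adv. Math. 212 (2007), 504--524.

\bibitem{Ele} P.~T. Johnstone, \emph{Sketches of an Elephant: A Topos Theory Compendium}, Oxford University Press, 2002.

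\bibitem{LT} S.~Lack and G.~Tendas, \emph{Enriched regular theories}, J. Pure Appl. Algebra 224 (2020); arXiv:1907.02301.

\bibitem{Lef} S.~Lefschetz, \emph{Algebraic Topology}, Amer. Math. Soc. Colloq. Publ. 27, 1942.

\bibitem{Mac} G.~W. Mackey, \emph{On infinite-dimensional linear spaces}, Trans. Amer. Math. Soc. 57 (1945), 155--207.

\bibitem{Mak} M.~Makkai, \emph{On full embeddings I}, J. Pure Appl. Algebra 16 (1980), 183--195.

\bibitem{Mit} B.~Mitchell, \emph{The full imbedding theorem}, Amer. J. Math. 86 (1964), 619--637.

\bibitem{Pie} A.~Pietsch, \emph{Nuclear Locally Convex Spaces}, Springer, 1972.

\bibitem{Pro} F.~Prosmans, \emph{Derived categories for functional analysis}, Publ. Res. Inst. Math. Sci. 36 (2000), 19--83.

\bibitem{Rump} W.~Rump, \emph{Almost abelian categories}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. 42 (2001), 163--225.

\bibitem{Sch} J.-P. Schneiders, \emph{Quasi-abelian categories and sheaves}, M\'em. Soc. Math. Fr. 76 (1999).

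\bibitem{Sgro} J.~Sgro, \emph{The interior operator logic and product topologies}, Trans. Amer. Math. Soc. 258 (1980), 99--112.

\bibitem{Wie} H.~Wielandt, \emph{\"Uber die Unbeschr\"anktheit der Operatoren der Quantenmechanik}, Math. Ann. 121 (1949), 21.

\end{thebibliography}

\end{document}
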